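\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\KL}{\mathrm{KL}}

\title{Blocked particles limit the growth of dynamical correlations\\ in an aging superspin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Blocked particles limit dynamical correlations in a superspin glass}

\abstract{
Experiments on frozen ferrofluids suggest that the number $N_s$ of correlated superspins grows as a power of time, with the same law as in atomic spin glasses. We show that a distribution of anisotropy barriers puts a ceiling on this growth. Let $p(t)$ be the fraction of particles blocked during a time $t$. For two-state superspins with independent random barriers and arbitrary couplings, we prove that $N_s(t)\le 4/p(t)$ in equilibrium dynamics, where $N_s$ is the time-resolved spin glass susceptibility. The bound is optimal up to a constant. For a macroscopic dipolar sample of age $t_w$, we prove that collective modes larger than $n$ carry a relaxation amplitude at most of order $1/\{n[p(t)-p(t_w)]\}$, in the limits of large age or broad barriers. An exponential tail of barriers thus bounds the growth exponent by a quantity proportional to temperature, and a lognormal tail forbids any asymptotic power law.
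}

\pacs{75.50.Lk}{\textit{Spin glasses and other random magnets}}
\pacs{75.50.Tt}{\textit{Fine-particle systems; nanocrystalline materials}}
\pacs{75.40.Gb}{\textit{Dynamic properties}}

\begin{document}
\maketitle

\section{Introduction}

Glassy relaxation is cooperative, and the size of the regions that move together increases with the time allowed for the motion. Few general constraints on this size are known. Measurable response functions bound it from below \cite{Berthier05}. In equilibrium and for short-range interactions, rigorous inequalities confine a suitably defined length between a power of the logarithm of the relaxation time and a linear function of that time \cite{MS06}. The growth observed in spin glasses, $\xi\sim t^{1/z}$ with $1/z\approx0.15\,T/T_g$, is far slower than this upper limit.

In spin glasses, the number $N_s$ of correlated spins is estimated from the shift of the relaxation curves in a magnetic field \cite{Joh99}. This Zeeman method has been calibrated against simulations and refined into a scaling theory \cite{Janus17,Zhai20,Review}. Wandersman \etal\ \cite{W08} applied it to a superspin glass, a frozen assembly of interacting magnetic nanoparticles. They found $N_s\sim10^2$ and $1/z=0.13\pm0.015$, and concluded that the spin glass growth law holds with a longer microscopic time $\tau_0$. Nakamae \etal\ \cite{N12} extended the comparison to textured samples and to simulations.

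Nanoparticles, however, do not share a single $\tau_0$. Their flipping times are exponential in the anisotropy barriers, so that a fraction $p(t)$ of them is blocked on any time scale $t$. The Uppsala group suggested that these particles act as random magnets and may obstruct collective behaviour \cite{Jonsson98,Hansen02}. The effect of random flipping rates has been solved in the Ising chain \cite{FIN02}, where one slow spin stops a domain wall. In three dimensions the question is less simple. Dilute blocked particles do not percolate, and a fractal cluster might flip around them. In glass-forming liquids, indeed, random pinning changes the four-point length very little \cite{JF13}.

Here we prove that blocked particles do limit the growth, whatever the couplings. To our knowledge, no such bound on $N_s$ was available. We first define the model and establish two lemmas. We then treat equilibrium dynamics, aging, and dipolar interactions in the thermodynamic limit. The consequences for the growth law and the limits of the results are discussed last.

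\section{Model and analytical methods}

\subsection{Model and observables}

We consider $N$ superspins $s_i=\pm1$, each pointing along its own easy axis. The energy $\mathcal H(s)$ is arbitrary unless stated otherwise, and $\pi\propto e^{-\beta\mathcal H}$ is the Gibbs measure. Spin $i$ attempts to flip at the times of a Poisson process of rate $1/\tau_i$, with
\begin{equation}
\tau_i=\bar\tau\,e^{E_i/k_BT}.
\end{equation}
Attempts are accepted with any probability that obeys detailed balance. For the given $\mathcal H$, the barriers $E_i$ are independent and identically distributed. The initial state does not depend on them. We write $\tau=(\tau_1,\dots,\tau_N)$. Brackets denote the thermal average at fixed $\tau$, and $\E$ includes the average over $\tau$.

A spin is called blocked during a lag $t$ if it makes no attempt. We set
\begin{equation}
p(t)=\E\,e^{-t/\tau_i},\qquad w(t)=-\ln[1-p(t)]\ge p(t).
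\end{equation}

Let $x=s(t_w)$ and $y=s(t_w+t)$. Coherent flips are measured by the positive semidefinite matrix
\begin{equation}
D_{ij}=\tfrac12\big\langle (y_i-x_i)(y_j-x_j)\big\rangle ,
\end{equation}
which depends on $\tau$. Its trace is $N(1-C)$, where $C$ is the two-time autocorrelation function. With $\lambda_k$ the eigenvalues of $D$, we define
\begin{equation}
N_s=\frac1N\,\E\sum_{ij}D_{ij}^2,\qquad
W(n)=\frac1N\,\E\sum_{\lambda_k>n}\lambda_k .
\end{equation}
Suppose that the sample consists of independent rigid clusters of $n$ spins, whose orientations are randomised during the lag. Then $D$ has one eigenvalue $n$ per cluster, and $N_s=n$. In equilibrium and for $t\to\infty$, $N_s$ tends to the spin glass susceptibility $\chi_{SG}$. It is therefore a time-resolved version of the correlation volume usually written $\xi^{d-\alpha}$ \cite{W08}. The function $W(n)$ is the part of $1-C$ carried by modes larger than $n$.

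Below, $S$, $I$ and $\KL$ denote entropy, mutual information and relative entropy, in natural units. We use their chain rules and the data processing inequality \cite{CT}.

\subsection{Revealing a random set of spins}

The blocked spins have the same values in $x$ and $y$. They thus form a random sample of both configurations, and such a sample fixes all sufficiently large collective modes. The first lemma is a form of the known pinning lemma \cite{Montanari08,RT12,Eldan20}.

\textbf{Lemma 1.} \emph{Let $X\in\{\pm1\}^N$ have any law. Independently of $X$, let each site join a set $Q_\theta$ at unit rate as $\theta$ increases from zero. Let $\Gamma_\theta$ be the covariance matrix of $X$, given $Q_\theta$ and the spins in it. Then $\int_0^\infty\E\,\Tr\Gamma_\theta^2\,d\theta\le N$.}

\emph{Proof.} Since $X_j$ takes two values, a conditional mean given $X_j$ is affine in $X_j$. Revealing it lowers the expected variance of $X_i$ by $\Gamma_{ij}^2/\Gamma_{jj}\ge\Gamma_{ij}^2$, or by zero if $\Gamma_{jj}=0$. Hence $-d\,\E\,\Tr\Gamma_\theta/d\theta\ge\E\,\Tr\Gamma_\theta^2$. We integrate and use $\Tr\Gamma_0\le N$. $\square$

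An aging configuration depends on the barriers, so the blocked set is not independent of it. We need a version of the lemma that tolerates this.

\textbf{Lemma 2.} \emph{Let $X\in\{\pm1\}^N$. Let $j_1,\dots,j_m$ be uniform sites, independent of each other but possibly correlated with $X$. Let $Y$ be a random variable that determines these sites, with $I(X;Y)\le b$ and $b\ge1$. Put $F_k=(j_1,X_{j_1},\dots,j_k,X_{j_k})$ and $\hat X_k=\E[X|F_k]$. Then for some $0\le k\le m$,}
\begin{equation}
G_k:=\frac1N\,\E\big|\E[X|Y,F_k]-\hat X_k\big|^2\le10\sqrt{\frac b{m+1}} .
\end{equation}

\emph{Proof.} The numbers $v_l=\E|X-\hat X_l|^2/N$ decrease with $l$ and lie in $[0,1]$. The numbers $A_l=I(j_l;X|j_1,\dots,j_{l-1})$ have a sum at most $b$.

Fix $k$ and $L$ with $k+L\le m$. Draw $Y'$ from the law of $Y$ given $(X,j_1,\dots,j_k)$, independently of the later sites. Replacing $Y$ by $Y'$ does not change $G_k$. For $k<l\le k+L$, put $B_l=I(Y';j_l,X_{j_l}|F_{l-1})$. The chain rule gives
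\begin{equation}
\sum_l B_l\le I(Y';X|F_k)=I(Y;X|F_k)\le b .
\end{equation}

Let $\rho$ be the law of the pair $(j_l,X_{j_l})$ given $(Y',F_{l-1})$. We compare it with
\begin{align}
\mu(j,\sigma)&=\Prob(X_j=\sigma|Y',F_{l-1})/N,\nonumber\\
\nu(j,\sigma)&=\Prob(X_j=\sigma|F_{l-1})/N .
\end{align}
Given $(X,Y',F_{l-1})$, the law of $j_l$ has mean relative entropy $A_l$ with respect to the uniform law. Data processing then gives $\E\,\KL(\rho\|\mu)\le A_l$. The same argument without $Y'$, combined with the chain rule, gives $\E\,\KL(\rho\|\nu)\le A_l+B_l$.

The squared Hellinger distance $\sum(\sqrt\mu-\sqrt\nu)^2$ is at most the relative entropy and at least the squared total variation distance. We apply the second property at each site $j$, and then the triangle inequality through $\rho$. This yields
\begin{equation}
\frac1N\,\E\big|\E[X|Y',F_{l-1}]-\hat X_{l-1}\big|^2\le16A_l+8B_l .
\end{equation}
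By Jensen's inequality and orthogonality of martingale increments,
\begin{equation}
G_k\le16A_l+8B_l+v_k-v_{k+L}.
\end{equation}
We average over $l$, and then over the $K=\lfloor m/L\rfloor$ blocks starting at $k=0,L,2L,\dots$:
\begin{equation}
\min_kG_k\le\frac{8b}L+\frac{16b+L}{LK}.
\label{eq:blocks}
\end{equation}
Let $\eta=\sqrt{b/(m+1)}$. If $\eta\ge1/10$, the claim follows from $G_k\le1$. Otherwise take $L=\lceil3\eta(m+1)\rceil$. Then $L\le(3\eta+\eta^2)(m+1)$ and $LK\ge m+1-L\ge\frac23(m+1)$. The right side of eq.~(\ref{eq:blocks}) is at most $\frac83\eta+\frac32(3\eta+17\eta^2)\le10\eta$. $\square$

\section{Results}

\subsection{Equilibrium dynamics}

\textbf{Theorem 1.} \emph{If $x$ is drawn from $\pi$, then for all couplings, temperatures and sizes,}
\begin{equation}
N_s(t)\le\frac4{w(t)}\le\frac4{p(t)} .
\label{eq:main}
\end{equation}

\emph{Proof.} Give each blocked spin an independent mark in $[0,w]$, with density $e^{-\theta}/p$. Let $Q_\theta$ be the set of blocked spins whose mark is at most $\theta$. After averaging over barriers and attempt times, these sets are as in Lemma 1 for $\theta\le w$.

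Condition on the barriers, the attempt times and the marks. Every attempt preserves $\pi$, so $x$ and $y$ both have law $\pi$. They agree on $Q_\theta$. Their conditional means given the spins in $Q_\theta$ are therefore the same vector $\hat x$. For any vector $v$,
\begin{equation}
\tfrac12[v\cdot(y-x)]^2\le[v\cdot(y-\hat x)]^2+[v\cdot(x-\hat x)]^2 .
\end{equation}
Averaging at fixed $\tau$ gives the matrix inequality $0\le D\le2\,\E[\Gamma_\theta|\tau]$.

For matrices $0\le A\le B$ one has $\Tr A^2\le\Tr AB\le\Tr B^2$. With Jensen's inequality, $\E\,\Tr D^2\le4\,\E\,\Tr\Gamma_\theta^2$ for every $\theta\le w$. We integrate over $[0,w]$ and apply Lemma 1. $\square$

The dependence on $w$ cannot be improved. Take lognormal barriers and a large $t$, and put $n=\lfloor1/w(t)\rfloor$. Let the sample consist of independent open chains of $n$ spins, with coupling $\beta J=\ln n$ and heat-bath updates. Within a chain, the equilibrium correlations are at least $(\tanh\beta J)^n=1-o(1)$.

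Glauber's linear equations \cite{Glauber63} show that $\max_i|\langle s_i\rangle|$ decays, from any initial state, at a rate at least $(1-\tanh2\beta J)/\max_i\tau_i\ge n^{-4}/\max_i\tau_i$. A chain in which all $\tau_i\le t/n^5$ therefore contributes $n^2[1-o(1)]$ to $\Tr D^2$. For lognormal barriers $\ln n=O[(\ln\ln t)^2]$, and $\Prob(\tau_i>t/n^5)/p(t)\to1$. Such chains thus make up a fraction tending to $1/e$, and
\begin{equation}
N_s(t)\ge\frac{1-o(1)}{e\,w(t)} .
\end{equation}
Equation~(\ref{eq:main}) is optimal up to the factor $4e$.

\subsection{Aging dynamics}

A macroscopic sample below $T_g$ does not reach $\pi$. We describe its distance from equilibrium by the excess free energy per spin, in units of $k_BT$,
\begin{equation}
\phi(t')=\frac1N\,\E\,\KL\big(\mathrm{law}(s(t')|\tau)\,\big\|\,\pi\big),
\end{equation}
which decreases with $t'$.

A smaller quantity is sufficient for our purpose. Choose a cutoff $\tau_*\le\infty$ and let $R=\{i:\tau_i>\tau_*\}$ be the set of slowest particles. Define
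\begin{align}
\iota(t')&=I\big(\tau;s(t')\,\big|\,R\big)/N,\nonumber\\
\delta&=\tfrac12\big[\iota(t_w)+\iota(t_w+t)+\phi(t_w)-\phi(t_w+t)\big],\nonumber\\
p_*&=\E\big[e^{-t/\tau_i}\,\big|\,\tau_i\le\tau_*\big],
\end{align}
and $w_*=-\ln(1-p_*)$. The quantity $\iota$ measures how much the configuration remembers about the barriers, apart from $R$. Since $\pi$ does not depend on $\tau$, we have $\iota\le\phi$, and hence $\delta\le\phi(t_w)$.

\textbf{Theorem 2.} \emph{For all couplings, ages, lags and cutoffs, and all $n>0$,}
\begin{equation}
W(n)\le\frac{800}{n\,w_*}+40\sqrt{\frac{\delta+1/N}{w_*}} .
\label{eq:aging}
\end{equation}

\emph{Proof.} (i) We first build a uniform sample of blocked spins. Given $R$, spins are blocked independently, each with probability at least $p_*$. Discard some of them at random so that this probability becomes exactly $p_*$. Give each remaining site a Poisson multiplicity of parameter $w_*$, conditioned to be positive, and list the sites in random order.

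The length $M$ of the list is Poisson with mean $Nw_*$. Given $R$ and $M$, its entries $j_1,\dots,j_M$ are independent and uniform. Moreover $x=y$ on the list. Put $\Theta=(\tau,j_1,\dots,j_M)$.

(ii) We next bound the information that $\Theta$ carries. Given $\tau$, the list is independent of $x$, so $I(\Theta;x|R)=N\iota(t_w)$.

Let $\omega$ denote the attempt times during the lag. For fixed $\tau$ and $\omega$, the evolution preserves $\pi$ and cannot increase the relative entropy. Therefore
\begin{align}
I(\omega;y|\tau)&=\E\,\KL\big(\mathrm{law}(y|\tau,\omega)\|\pi\big)-N\phi(t_w+t)\nonumber\\
&\le N[\phi(t_w)-\phi(t_w+t)] .
\end{align}
Also $I(\Theta;y|R)\le N\iota(t_w+t)+I(\omega;y|\tau)$. Let an independent fair coin $c$ select $X=x$ or $X=y$. Then $I(\Theta;X|R)\le I(\Theta;X|R,c)\le N\delta$.

(iii) The large modes can be read with little information. Let $\Pi$ project on the eigenvectors of $D$ with $\lambda_k>n$. Put $u=(y-x)/\sqrt2$ and
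\begin{equation}
Z=\Pi u+\sqrt n\,\gamma ,
\end{equation}
where $\gamma$ is an independent standard Gaussian vector. Comparing the law of $Z$ with pure noise gives
\begin{equation}
I(X;Z|\Theta,c)\le\frac{\E|\Pi u|^2}{2n}=\frac{NW}{2n}.
\end{equation}
On the other hand, linear estimation of each eigencomponent of $u$ from $Z$ gives
\begin{equation}
\E\big|\E[u|\tau,Z]\big|^2\ge\E\sum_{\lambda_k>n}\frac{\lambda_k^2}{\lambda_k+n}\ge\frac{NW}2 .
\label{eq:read}
\end{equation}

(iv) Apply Lemma 2, conditionally on $R$ and $M$, to $Y=(\Theta,c,Z)$. We may take $b=I(X;\Theta)+1+I(X;Z|\Theta,c)$, computed under this conditioning. Its mean is at most $N\delta+1+NW/2n$.

Because $x=y$ on the list, $F_k$ does not depend on the coin. With $\mathcal G=(\Theta,Z,F_k)$, the vector $\E[X|Y,F_k]$ equals $\E[x|\mathcal G]$ or $\E[y|\mathcal G]$, each with probability $1/2$. The vector $\hat X_k$ is the same in both cases. Using eq.~(\ref{eq:read}),
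\begin{equation}
\E\,G_k\ge\frac1{4N}\,\E\big|\E[y-x|\mathcal G]\big|^2\ge\frac W4 .
\end{equation}
Lemma 2, the Cauchy--Schwarz inequality and $\E(M+1)^{-1}\le1/(Nw_*)$ now give
\begin{equation}
W^2\le\frac{1600}{w_*}\Big(\delta+\frac1N+\frac W{2n}\Big).
\end{equation}
Solving this quadratic inequality proves eq.~(\ref{eq:aging}). $\square$

Modes much larger than $1/p_*$ can thus carry a finite part of the relaxation only if the excess free energy per spin is at least of order $p_*k_BT$.

\subsection{Dipolar interactions}

We now show that $\delta$ becomes small, uniformly in $N$, in a frozen ferrofluid. Take $\mathcal H=-\sum_{i<j}J_{ij}s_is_j$ with three-dimensional dipolar couplings. The moments are bounded and the distances satisfy $r_{ij}\ge a$. Positions and easy axes are otherwise arbitrary, and updates follow the heat-bath rule.

We use two properties of these couplings. First, $|J_{ij}|\le J_0(a/r_{ij})^3$. Second, the energy per particle is bounded, as one sees by replacing the dipoles by uniformly magnetized balls \cite{Onsager39}. Hence $\phi(0)$ is bounded uniformly in $N$. Constants $C_1$ depend only on the temperature, on $a$ and on the largest moment.

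\textbf{Theorem 3.} \emph{Let $t\le t_a$, and let $\bar\delta$ be the average of $\delta$ over $t_w\in[t_a,2t_a]$. Let $r$ be the probability that a particle belongs to $R$ and makes an attempt before time $3t_a$. For every $\ell\ge2$,}
\begin{equation}
\bar\delta\le r\ln\frac er+\frac{C_1}{\ell^{1/3}}+C_1\frac{e^{C_1\ell^3\ln\ell}\,\tau_*+t}{t_a}.
\label{eq:forget}
\end{equation}

The proof combines Holley's free-energy method \cite{Holley71} with a coarse description of the distant couplings, in the spirit of refs.~\cite{BM17,Austin18}.

\emph{Proof.} Cut space into cubes of side $\ell a$. Let $J'$ be the coupling matrix with all entries internal to a cube removed, and put $\kappa^2=\beta^2\sum_{ij}J_{ij}'^{\,2}/N$. A randomly shifted grid separates $i$ and $j$ with probability at most $\sqrt3\,r_{ij}/(\ell a)$. Some shift therefore gives $\kappa^2\le C_1/\ell$. Inside any cube, $\beta\sum_{i<j}|J_{ij}|\le U:=C_1\ell^3\ln\ell$.

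Fix $t'\le3t_a$ and write $s=s(t')$. Then
\begin{equation}
N\iota(t')=I(\tau;s_R|R)+S(s|R,s_R)-S(s|\tau,s_R).
\label{eq:split}
\end{equation}
The initial state is independent of $\tau$. The first term is thus at most the entropy of the set of spins in $R$ that differ from their initial values, which is at most $Nr\ln(e/r)$.

For each cube, let $B$ be the set of its sites outside $R$. The Gibbs law of $s_B$ given all other spins is determined by $R$, $s_R$ and the field $g=J's$. Denote it by $\pi_B(\cdot|g)$.

Reveal the spins in an independent random set of density $\epsilon=\min(1,\kappa^{2/3})$. Let $\hat g$ be the field that they create through $J'$, divided by $\epsilon$. Then $\E(\hat g_i-g_i)^2\le\sum_jJ_{ij}'^{\,2}/\epsilon$. Replacing $g$ by $\hat g$ changes $\ln\pi_B$ by at most $2\beta\sum_{i\in B}|\hat g_i-g_i|$. Using $\prod_B\pi_B(\cdot|\hat g)$ as a trial law, we obtain
\begin{equation}
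S(s|R,s_R)\le3N\kappa^{2/3}-\E\sum_B\ln\pi_B(s_B|g).
\label{eq:trial}
\end{equation}
Here $3\kappa^{2/3}$ covers the entropy $\epsilon\ln2$ of the revealed spins and the field error, which is at most $2\kappa/\sqrt\epsilon$ and vanishes if $\epsilon=1$.

At fixed $\tau$, let $d_B$ be the mean relative entropy between the actual and Gibbs conditional laws of $s_B$, given all other spins. The last term of eq.~(\ref{eq:trial}) equals $\E\sum_Bd_B$ plus the sum of the conditional entropies of the $s_B$, given $\tau$ and all other spins. By the chain rule, that sum is at most $S(s|\tau,s_R)$. Equation~(\ref{eq:split}) becomes
\begin{equation}
\iota(t')\le r\ln\frac er+3\kappa^{2/3}+\frac1N\,\E\sum_Bd_B .
\end{equation}

If $\pi_B$ were a product measure, tensorization of entropy would give $d_B\le\sum_{i\in B}d_{\{i\}}$. In fact $\pi_B$ differs from a product measure by a density whose maximum and minimum have a ratio at most $e^{2U}$, whatever the field. The Holley--Stroock comparison \cite{HS87} then gives $d_B\le e^{2U}\sum_{i\in B}d_{\{i\}}$. Explicitly, each entropy is an infimum over $h$ of the integral of $f\ln(f/h)-f+h\ge0$, so the change of measure costs at most this ratio.

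A heat-bath update of spin $i$ lowers the relative entropy by $d_{\{i\}}$. By convexity, $-N\dot\phi\ge\E\sum_id_{\{i\}}/\tau_i$. Since $\tau_i\le\tau_*$ outside $R$,
\begin{equation}
\iota(t')\le r\ln\frac er+3\kappa^{2/3}+e^{2U}\tau_*|\dot\phi(t')| .
\end{equation}
Finally, the averages over $t_w$ of $|\dot\phi(t_w)|$ and $|\dot\phi(t_w+t)|$ are at most $\phi(0)/t_a$. The average of $\phi(t_w)-\phi(t_w+t)$ is at most $\phi(0)t/t_a$. $\square$

\textbf{Corollary.} \emph{Average $W(n)$ over $t_w\in[t_a,2t_a]$ and take the upper limit as $N\to\infty$. The result obeys}
\begin{equation}
\overline W(n)\le\frac{800}{n\,[p(t)-p(t_a)]}+o(1)
\label{eq:cor}
\end{equation}
\emph{in each of two limits.}

\emph{(a) Large age: $t_a\to\infty$ at fixed $t$.}

\emph{(b) Broad barriers: $E_i=\Lambda\varepsilon_i$ with $\Lambda\to\infty$, where $\varepsilon_i$ has a fixed continuous law. The times are given by $k_BT\ln(t/\bar\tau)=\Lambda\varepsilon$ and $k_BT\ln(t_a/\bar\tau)=\Lambda\varepsilon_a$, with $\Prob(\varepsilon<\varepsilon_i\le\varepsilon_a)>0$.}

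\emph{Proof.} We insert eq.~(\ref{eq:forget}) into eq.~(\ref{eq:aging}) and use the concavity of the square root. In case (a), choose $\tau_*=\sqrt{\bar\tau t_a}$ and $\ell=[\ln(t_a/\bar\tau)]^{1/4}$. Then $\bar\delta\to0$, $p_*\to p(t)$ and $p(t_a)\to0$.

In case (b), choose $k_BT\ln(\tau_*/\bar\tau)=\Lambda\varepsilon_*$ with $\varepsilon<\varepsilon_*<\varepsilon_a$. As $\Lambda\to\infty$, the last term of eq.~(\ref{eq:forget}) vanishes and $r\to\Prob(\varepsilon_*<\varepsilon_i\le\varepsilon_a)$. The limit of $p_*$ is at least $\Prob(\varepsilon<\varepsilon_i\le\varepsilon_*)$. We then let $\ell\to\infty$ and $\varepsilon_*\uparrow\varepsilon_a$. $\square$

In limit (b), $\ln(t/\bar\tau)$ may be any fixed fraction of $\ln(t_a/\bar\tau)$ below one. The particles frozen since the quench are then a finite fraction of the sample.

\subsection{Lags comparable to the age}

For $t\sim t_w$ the remainder in eq.~(\ref{eq:aging}) need not be small. An elementary bound still applies to the rearrangements triggered by the unblocking of a particle.

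Fix $\tau$ and $x$. Let $\chi_j=1$ if spin $j$ makes an attempt during the lag, and $\chi_j=0$ otherwise. Define
\begin{equation}
n_j=\big|\langle y\,|\,\chi_j=1\rangle-\langle y\,|\,\chi_j=0\rangle\big|^2 .
\end{equation}
If particle $j$ holds a rigid cluster of $n$ spins that is randomised upon its release, then $n_j=n$.

The $\chi_j$ are independent. Their variances $q_j=e^{-t/\tau_j}-e^{-2t/\tau_j}$ select the particles with $\tau_j\sim t$. Bessel's inequality for each $y_i$, summed over $i$, gives $\sum_jq_jn_j\le N$. Hence
\begin{equation}
\frac{\sum_jq_jn_j}{\sum_jq_j}\le\frac1{p(t)-p(2t)},
\label{eq:release}
\end{equation}
where $p$ is now the blocked fraction of the given sample. This holds at every age, even if the barriers are functions of the couplings.

\section{Discussion}

The tail of the barrier distribution turns these inequalities into growth laws, through $p(t)\ge e^{-1}\Prob(\tau_i>t)$. If the tail is at least exponential, $\Prob(E_i>E)\ge c_0e^{-E/E_0}$, Theorem 1 gives
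\begin{equation}
N_s(t)\le\frac{4e}{c_0}\Big(\frac t{\bar\tau}\Big)^{k_BT/E_0}\qquad(t\ge\bar\tau).
\end{equation}
With $N_s\sim\xi^{d-\alpha}$, this means $1/z\le k_BT/[(d-\alpha)E_0]$. The empirical form $1/z\propto T$ appears here as a ceiling, whose slope is set by the anisotropy alone.

If $\ln E_i$ is Gaussian with standard deviation $\sigma$, then
\begin{equation}
\ln N_s(t)\le[1+o(1)]\,\frac{[\ln\ln(t/\bar\tau)]^2}{2\sigma^2}.
\label{eq:lognormal}
\end{equation}
This growth is slower than every power of $t$. No choice of a single $\tau_0$ can therefore make the power law of refs.~\cite{W08,N12} asymptotically valid for $N_s$ in such a sample.

The same holds for the quasi-equilibrium relaxation of an aging sample. Suppose that $W(n)\ge c_0n^{-\zeta}$ with $\zeta<1$, up to a size $n_{\max}(t)$, as droplet scaling would suggest. In the large-age limit, eq.~(\ref{eq:cor}) gives $n_{\max}\le[800/(c_0p(t))]^{1/(1-\zeta)}$. For lognormal barriers this is again slower than any power.

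There is also a consequence above $T_g$. The lag $\tau_c$ at which $N_s$ reaches $\chi_{SG}/2$ obeys $p(\tau_c)\le8/\chi_{SG}$. If $\chi_{SG}$ diverges as a power of $1/(T-T_g)$ and the barriers are lognormal, $\tau_c$ diverges faster than any such power. A fitted $z\nu$ for this time is then an effective exponent.

The ceiling is not remote from experiment. The parameters of ref.~\cite{W08} suggest a median barrier of 600~K, $\sigma\simeq3\times0.23$, $\bar\tau\simeq10^{-9}$~s and $T\simeq47$~K. At $t=10^4$~s they give $p\simeq0.10$ and $-d\ln p/d\ln t\simeq0.08$. The right sides of eqs.~(\ref{eq:main}) and (\ref{eq:release}) are then about 40 and 170. The Zeeman estimate for that sample is about 300 \cite{N12}, and its reported growth corresponds to an exponent between 0.26 and 0.39 for $2\le d-\alpha\le3$. These are order-of-magnitude comparisons only. They suggest that polydispersity already matters in the measured window.

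The results have three limitations.

First, $D$ is a microscopic quantity. Like the replica correlation function, it detects spin patterns that are reproducible between runs, and it gives little weight to clusters that rarely flip during the lag. We have not proved that the Zeeman method measures $N_s$, nor bounded the equal-time replica length at $t_w$.

Second, for $t\sim t_w$ we have only eqs.~(\ref{eq:aging}) and (\ref{eq:release}). These leave room for large irreversible events that no single slow particle triggers. The constants in eq.~(\ref{eq:aging}) are also too crude for numerical use.

Third, Theorems 1 and 2 need barriers that remain random once the couplings are fixed. Particle volumes enter both, so the value 40 above, which treats the whole size dispersion as independent of the couplings, is only illustrative. Identical barrier laws are not needed, since both proofs allow blocked spins to be discarded. If $E_i=K_iV_i$ with fixed volumes and independent anisotropy constants $K_i$, the two theorems hold with $p$ and $p_*$ replaced by their smallest values over the particles. In particular, eq.~(\ref{eq:lognormal}) survives for volumes bounded below and any lognormal scatter of the $K_i$, with $\sigma$ the width of that scatter.

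\section{Conclusion}

We have shown that the blocked fraction bounds the number of superspins that flip coherently. In equilibrium dynamics, $N_s\le4/p(t)$ for all couplings, and this is optimal up to a constant. In an aging dipolar sample of macroscopic size, a corresponding bound holds on the weight of large modes, at large ages or for broad barriers. Superspin glasses therefore differ from atomic spin glasses by more than a change of time unit. Since $p(t)$ can be estimated on a diluted sample, a natural test would compare assemblies with similar dipolar couplings and different barrier widths.

\end{document}
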